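# An Agnostic Learning Algorithm for Functions of Quadratic Threshold Functions over Log-Concave Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functions of a constant number of halfspaces can be agnostically learned in polynomial time, to any fixed accuracy, over every log-concave distribution. In this paper we extend this to *quadratic threshold functions* (QTFs). Our algorithm is given labeled examples and an evaluation oracle for an arbitrary log-concave density on $\mathbb R^n$. It learns *any* function of $k$ QTFs to error $\mathrm{opt}+\epsilon$ in time $n^{O_{k,\epsilon}(1)}$. The quadratic forms may have any rank and signature, and the density need not be smooth. More specifically, we show that such a function is approximated in $L^1$ by a polynomial in a few Gaussian resamplings of its input, where neither the degree nor the number of resamplings depends on $n$. The algorithm is polynomial regression on these resamplings. For subgaussian log-concave distributions, no oracle is needed.

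## 1 Introduction

Agnostic learning asks for a classifier that competes with the best function in a given family when the labels are arbitrary. Without an assumption on the examples, this is believed to be intractable even for halfspaces. One therefore fixes the distribution of the examples, and tries to cover as many distributions as possible.

**Definition 1.1.** Let $\mathcal F$ be a family of Boolean functions on $\mathbb R^n$ and let $\mu$ be a distribution on $\mathbb R^n$. An algorithm *agnostically learns* $\mathcal F$ over $\mu$ with accuracy $\epsilon$ if the following holds for every random pair $(X,\mathsf y)\in\mathbb R^n\times\{0,1\}$ with $X\sim\mu$. Given independent copies of $(X,\mathsf y)$, with probability at least $0.9$ it outputs a hypothesis $h$ such that
$$\Pr[h(X)\ne \mathsf y]\le \mathrm{opt}+\epsilon,\qquad \mathrm{opt}=\inf_{F\in\mathcal F}\Pr[F(X)\neq \mathsf y].$$

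A standard benchmark is the class of *log-concave* distributions, which contains the Gaussians and the uniform distribution on every convex body. Halfspaces are learnable over all of them in time $n^{O_\epsilon(1)}$ [KKMS08], and so are functions of a constant number of halfspaces [KKM13]. Polynomial threshold functions (PTFs) are learnable over Gaussian space [DHK+10, Kan11a]. Whether PTFs are learnable over every log-concave distribution has remained open. To our knowledge, no polynomial-time algorithm was known for a single PTF of degree two, even when the distribution is fully known to the learner.

Let $\mathrm{sign}(t)=1$ if $t\ge0$ and $\mathrm{sign}(t)=0$ otherwise. We study the following family.

**Definition 1.2.** A map $F:\mathbb R^n\to\{0,1\}$ is a *function of $k$ QTFs* if
$$F(x)=f(\mathrm{sign}(p_1(x)),\dots,\mathrm{sign}(p_k(x)))$$
for some $f:\{0,1\}^k\to\{0,1\}$ and polynomials $p_1,\dots,p_k$ of degree at most two.

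**Table 1: Related Work on Agnostic Learning of PTFs.** All running times are polynomial in $n$ when the other parameters are fixed.

| Reference | Function family | Distribution | Error |
|---|---|---|---|
| [KKMS08] | Halfspaces | Log-concave | $\mathrm{opt}+\epsilon$ |
| [KKM13] | Functions of $k$ halfspaces | Log-concave | $\mathrm{opt}+\epsilon$ |
| [DHK+10, Kan11a] | Degree-$d$ PTFs | Gaussian | $\mathrm{opt}+\epsilon$ |
| [DKS18] | Degree-$d$ PTFs | Log-concave, known moments | $O(\mathrm{opt}^{\Omega(1/d)})+\epsilon$ |
| This work | Functions of $k$ QTFs | Log-concave, density oracle | $\mathrm{opt}+\epsilon$ |
| This work | Functions of $k$ QTFs | Subgaussian log-concave | $\mathrm{opt}+\epsilon$ |

### 1.1 Prior Work

Kalai, Klivans, Mansour and Servedio [KKMS08] showed that low-degree $L^1$ approximation implies agnostic learning, and applied this to halfspaces. Kane, Klivans and Meka [KKM13] handled functions of several halfspaces. Both works rely on the exponential tails of linear forms. Recent papers treat PTFs that depend on few linear forms [KSV26, DKM26], which excludes quadratic forms of high rank.

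A quadratic form can have tails of order $e^{-c\sqrt t}$ on both sides, as the product of two Laplace variables does. Bun and Steinke [BS15] proved that the sign function has no good polynomial approximation under such tails. So composing $p$ with a univariate polynomial cannot work in general.

Over Gaussian space, one argues through surface area or noise stability instead [KOS08, DHK+10, Kan11a]. These bounds fail for log-concave measures. In the Euclidean ball of radius $\sqrt n$, a concentric ball of half the volume has boundary measure $\Theta(\sqrt n)$. Glazer and Mikulincer [GM22, GM26] studied a related degeneracy. On this ball $|x|^2$ has bounded variance, although the Frobenius norm of its Hessian is of order $\sqrt n$.

Diakonikolas, Kane and Stewart [DKS18] learn general PTFs over log-concave distributions in a stronger noise model, with error polynomial in the noise rate.

### 1.2 Main Result

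**Theorem 1.3** (Informal version of Theorem 4.1). *Functions of $k$ QTFs can be agnostically learned in time $n^{O_{k,\epsilon}(1)}$ over every log-concave distribution whose density is given by an evaluation oracle.*

For the uniform distribution on a convex body, the oracle is a membership test for the body. Labels are never queried. The theorem settles the degree-two case when the distribution is known. Theorem 4.2 removes the oracle for subgaussian log-concave distributions. We do not know how to remove it in general, or how to handle degree three, and we do not estimate the exponent.

The proof has two components.

**(1) Polynomials in Gaussian resamplings approximate functions of QTFs.** To *resample* a point $X\sim\mu$, add standard Gaussian noise to get $Y$, and draw a new point from the conditional law of $X$ given $Y$. This is one step of the proximal sampler of Lee, Shen and Tian [LST21].

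**Theorem 1.4** (Informal version of Theorem 3.1). *Over an isotropic log-concave distribution, every function of $k$ QTFs is $\epsilon$-close in $L^1$ to a polynomial of degree $O_{k,\epsilon}(1)$ in $O_{k,\epsilon}(1)$ points obtained from the input by resampling.*

The main estimate is that the conditional standard deviation of $p(X)$ given $Y$ has exponential tails, even when $p(X)$ does not. Its proof uses optimal transport and the recently established Kannan–Lovász–Simonovits (KLS) inequality [BKL26, BK26].

**(2) Regression on the resampled points.** The resampling does not depend on the target function, and the oracle lets us perform it efficiently. We append the resampled points to each example and run the algorithm of [KKMS08].

## 2 Preliminary

**Basic Notation.** We write $[m]=\{1,\dots,m\}$, $|x|$ for the Euclidean norm and $\|A\|$ for the operator norm. The letters $c,C$ denote positive absolute constants that may change between occurrences. For measures, $\nu\le M\mu$ means that $d\nu/d\mu\le M$.

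For a random variable $V$, let $\|V\|_\psi=\inf\{t>0:\mathbb E e^{|V|/t}\le2\}$. This is a norm. If $\Pr[|V|>tr]\le 2e^{-r}$ for all $r\ge1$, then $\|V\|_\psi\le Ct$.

**Log-Concave Measures.** A probability measure is *log-concave* if it has a log-concave density on the affine hull of its support. This class is closed under weak limits [Bor74]. We write $\Sigma_\mu$ for the covariance matrix of $\mu$ and $E(\mu)$ for its range. The measure is *isotropic* if it has mean zero and $\Sigma_\mu=I$. It is *well-rounded* if $\frac12I\preceq\Sigma_\mu\preceq2I$.

The Poincaré constant $C_P(\mu)$ is the least number such that $\mathrm{Var}_\mu(g)\le C_P(\mu)\,\mathbb E_\mu|\nabla g|^2$ for all locally Lipschitz $g$. The KLS inequality was proved by Bizeul, Klartag and Lehec, using a criterion of Song and Zhang.

**Theorem 2.1** (Theorem 1.1 in [BKL26]; see also [BK26]). *Every log-concave $\mu$ satisfies $C_P(\mu)\le C\|\Sigma_\mu\|$.*

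**Lemma 2.2** (Section 5 in [LV07]). *An isotropic log-concave density on $\mathbb R^n$ is at most $2^{8n}n^{n/2}$ everywhere, and at least $2^{-8n}$ on $\{|x|\le1/9\}$. Every halfspace containing the origin has measure at least $1/e$.*

**Quadratic Polynomials.** A *quadratic* is a polynomial $p(x)=\langle x,A_px\rangle+\langle v,x\rangle+v_0$, where $A_p$ is symmetric and possibly zero. Its standard deviation under $\mu$ is $\sigma_\mu(p)$.

**Lemma 2.3** (Theorems 7 and 8 in [CW01]). *Let $\mu$ be log-concave and $p$ a quadratic. Then $\|p\|_{L^r(\mu)}\le (Cr)^2\|p\|_{L^1(\mu)}$ for $r\ge1$. If $\|p\|_{L^2(\mu)}=1$, then $\Pr_\mu[|p|\le\gamma]\le C\sqrt\gamma$.*

**Optimal Transport.** Let $W_2$ be the quadratic Wasserstein distance. Its square is jointly convex under mixtures. Suppose $\rho,\nu$ have finite second moments and $\rho$ has a density. There is a unique gradient of a convex function that pushes $\rho$ to $\nu$. This *Brenier map* attains $W_2(\rho,\nu)$ [Vil03].

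The next fact is a form of McCann's displacement convexity [McC97], along the generalized geodesics of [AGS08]. Appendix A contains a proof.

**Fact 2.4.** *Let $\mu$ have a log-concave density on $\mathbb R^n$, and let $\nu_0\le M_0\mu$ and $\nu_1\le M_1\mu$ be probability measures. Let $T_0,T_1$ be the Brenier maps from a common measure $\rho$ to $\nu_0,\nu_1$. For $\lambda\in[0,1]$, the image of $\rho$ under $(1-\lambda)T_0+\lambda T_1$ is at most $M_0^{1-\lambda}M_1^{\lambda}\mu$.*

We say that $\mu$ satisfies $\mathrm{LSI}(K)$ if $\mathrm{Ent}_\mu(g^2)\le2K\,\mathbb E_\mu|\nabla g|^2$ for all smooth $g$.

**Lemma 2.5.** *Let $\nu\le M\mu$ be probability measures with densities on $\mathbb R^n$ and finite second moments.*

- (a) [Pey18] *$W_2(\mu,\nu)^2\le4C_P(\mu)\,\mathrm{Var}_\mu(d\nu/d\mu)\le 4MC_P(\mu)$.*
- (b) [OV00] *If $\mu$ satisfies $\mathrm{LSI}(K)$, then $W_2(\mu,\nu)^2\le2K\,\mathrm{KL}(\nu\|\mu)\le 2K\ln M$.*

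**Gaussian Resampling.** Let $\mu$ have a log-concave density on $\mathbb R^n$. For $y\in\mathbb R^n$, define the probability measure
$$\mu_y(dx)\propto e^{-|x-y|^2/2}\,\mu(dx).$$
It is log-concave, and it satisfies $\mathrm{LSI}(1)$ by the Bakry–Émery criterion. Let $X\sim\mu$ and $Y=X+Z$ with $Z\sim\mathcal N(0,I)$ independent of $X$. Then $\mu_Y$ is the conditional law of $X$ given $Y$. Hence $\mathbb E\mu_Y=\mu$, and a fresh sample $X'\sim\mu_Y$ has law $\mu$. Put $Tg(x)=\mathbb E[g(X')\mid X=x]$.

**Lemma 2.6** ($\chi^2$-contraction in [CCSW22]). *If $\mathbb E_\mu g=0$, then $\|Tg\|_{L^2(\mu)}\le\frac{C_P(\mu)}{1+C_P(\mu)}\|g\|_{L^2(\mu)}$.*

**Weighted Approximation.** We use a classical case of Bernstein's approximation problem.

**Theorem 2.7** (see Section 1 in [Lub07]). *For every bounded continuous $h:\mathbb R\to\mathbb R$ and all $\alpha,\delta>0$, there is a polynomial $\tilde h$ with $|h(t)-\tilde h(t)|\le\delta e^{\alpha|t|}$ for all $t$.*

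Fix $f:\{0,1\}^k\to\{0,1\}$ and $\gamma>0$. Let $h_\gamma$ equal $0$ on $(-\infty,-\gamma/2]$, equal $1$ on $[\gamma/2,\infty)$, and be linear in between. Let $\Phi_\gamma(u)\in[0,1]$ be the multilinear extension of $f$ evaluated at $(h_\gamma(u_1),\dots,h_\gamma(u_k))$. The following is also proved in Appendix A.

**Fact 2.8.** *For all $\alpha,\delta>0$, there is a polynomial $P$ with $|\Phi_\gamma(u)-P(u)|\le\delta e^{\alpha\|u\|_1}$ for all $u\in\mathbb R^k$.*

## 3 Approximating the Functions of QTFs via Gaussian Resampling

Fix integers $m,D,B\ge1$. A *round* started at $X$ consists of the following draws, each with fresh randomness.

- For each $i\in[m]$, set $X^i_0=X$. For $j=1,\dots,m$, draw $Y^i_j\sim\mathcal N(X^i_{j-1},I)$ and then $X^i_j\sim\mu_{Y^i_j}$.
- For all $i,j\in[m]$ and $t\in[D]$, draw two more points $V^i_{j,t},\widetilde V^i_{j,t}\sim\mu_{Y^i_j}$.

Let $W(X)$ list $X$ and all the points $X^i_j,V^i_{j,t},\widetilde V^i_{j,t}$ from $B$ independent rounds. It consists of $N=1+Bm^2(2D+1)$ points of $\mathbb R^n$. If $X\sim\mu$, then each of them has law $\mu$.

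**Theorem 3.1.** *For every $k\ge1$ and $\epsilon\in(0,1)$ there are $m,D,B$ with the following property. Let $\mu$ be a well-rounded log-concave measure on $\mathbb R^n$, and let $F$ be a function of $k$ QTFs. Then some polynomial $H:\mathbb R^{nN}\to\mathbb R$ of degree at most $4D$ satisfies*
$$\mathbb E\,|F(X)-H(W(X))|\le\epsilon,\qquad X\sim\mu .$$

The proof has three steps.

- **Telescoping.** The walks forget their starting point quickly. So $p(X)$ is close to a variable $U$, which is a constant plus a weighted sum of the increments of $p$ along the walks.
- **A cutoff.** Let $R$ be the sum of the conditional variances of $p$ along the walks. When $R$ is bounded, $U$ has exponential tails, so a polynomial in $U$ approximates the sign. Cutoffs on the local variation of a polynomial also appear in pseudorandom generators for Gaussian PTFs [Kan11b, KM22].
- **Approximating the cutoff.** The variable $\sqrt R$ has exponential tails. The cutoff is therefore approximated by an even polynomial in $\sqrt R$, which is a polynomial in $R$.

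Section 3.1 proves the inequality behind both tail bounds. That inequality involves $\|A_p\|$, which Section 3.2 bounds. Section 3.3 derives the tail bounds, and Section 3.4 assembles the polynomial.

### 3.1 Comparing Expectations of a Quadratic

**Lemma 3.2.** *Let $\mu$ have a log-concave density on $\mathbb R^n$, let $p$ be a quadratic, and let $r\ge1$. Let $\nu_1,\nu_2\le e^r\mu$ be probability measures, and put $w_0=W_2(\mu,\nu_1)$ and $w=W_2(\nu_1,\nu_2)$. Then*
$$|\mathbb E_{\nu_1}p-\mathbb E_{\nu_2}p|\le 2e\,r\,\sigma_\mu(p)+\|A_p\|\,w\,(2w_0+w).$$

*Proof.* Draw $X_1\sim\nu_1$. Let $X_0\sim\mu$ and $X_2\sim\nu_2$ be its images under the Brenier maps from $\nu_1$. For $j=1,2$, put $b_j=X_j-X_0$ and $Z_j=X_0+b_j/r$.

The identity is the Brenier map from $\nu_1$ to itself. So Fact 2.4, with $\rho=\nu_1$ and $\lambda=1/r$, shows that each $Z_j$ has law at most $e\mu$. Hence
$$|\mathbb E p(Z_j)-\mathbb E_\mu p|\le e\,\mathbb E_\mu|p-\mathbb E_\mu p|\le e\,\sigma_\mu(p).$$
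Since $p$ is quadratic,
$$p(X_j)-p(X_0)=r\,\big(p(Z_j)-p(X_0)\big)+(1-1/r)\langle b_j,A_pb_j\rangle .$$
Subtracting the identities for $j=1$ and $j=2$ gives
$$p(X_1)-p(X_2)=r\,\big(p(Z_1)-p(Z_2)\big)+(1-1/r)\langle b_1-b_2,A_p(b_1+b_2)\rangle .$$
The vectors $b_1$ and $b_1-b_2=X_1-X_2$ have $L^2$ norms $w_0$ and $w$. So $b_1+b_2$ has $L^2$ norm at most $2w_0+w$. Take expectations and apply Cauchy–Schwarz. ∎

**Lemma 3.3.** *Let $\mu$ be well-rounded and log-concave, let $r\ge1$, and let $\nu\le e^r\mu$ be a probability measure. Then $W_2(\mu,\nu)\le Cr$.*

*Proof.* Let $S$ be the Brenier map from $\mu$ to $\nu$. The map $x\mapsto x+(S(x)-x)/r$ is the gradient of a convex function, so it is the Brenier map from $\mu$ to its image $\nu'$. Thus $W_2(\mu,\nu)=rW_2(\mu,\nu')$. By Fact 2.4, $\nu'\le e\mu$. Lemma 2.5(a) and Theorem 2.1 now give $W_2(\mu,\nu')\le C$. ∎

### 3.2 Bounding the Hessian

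The example of the ball shows that $\sigma_\mu(p)$ does not control the Frobenius norm of $A_p$. It does control the operator norm.

**Theorem 3.4.** *Every log-concave $\mu$ and every quadratic $p$ satisfy*
$$\|\Sigma_\mu^{1/2}A_p\Sigma_\mu^{1/2}\|\le C\sigma_\mu(p).$$
*In particular, $\|A_p\|\le C\sigma_\mu(p)$ when $\mu$ is well-rounded.*

Define
$$\tau_\mu(p)=\max\{\langle b,A_pb\rangle:\ b=\Sigma_\mu^{1/2}z,\ |z|\le1\}.$$
The norm in the theorem equals $\max\{\tau_\mu(p),\tau_\mu(-p)\}$. Both $\tau$ and $\sigma$ are unchanged by an affine change of coordinates on the affine hull of the support. Both vanish for a point mass.

We first replace $\mu$ by a measure on which $A_p$ is almost negative definite. The perturbation by affine densities follows the extreme-point approach to localization of Fradelizi and Guédon [FG06].

**Lemma 3.5.** *Let $\mu$ be a compactly supported log-concave measure and $p$ a quadratic. There is a compactly supported log-concave $\nu$ such that*

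- (a) *$E(\nu)\subseteq E(\mu)$, $\sigma_\nu(p)\le\sigma_\mu(p)$ and $\tau_\nu(p)\ge\tau_\mu(p)$;*
- (b) *every subspace of $E(\nu)$ on which $A_p$ is positive semidefinite has dimension at most $3$.*

*Proof.* If $\tau_\mu(p)=0$, take a point mass. Otherwise, choose coordinates in which $\mu$ is isotropic, and write $A=A_p$. Let $u$ be a unit eigenvector of $A$ with eigenvalue $\tau_\mu(p)$. Put $\ell(x)=\langle u,x\rangle$ and $q=(p-\mathbb E_\mu p)^2$.

Let $\mathcal C$ be the set of log-concave probability measures $\nu$, concentrated on the support of $\mu$, with
$$\mathbb E_\nu\ell=0,\qquad \mathbb E_\nu\ell^2=1,\qquad \mathbb E_\nu q=\sigma_\mu(p)^2 .$$
This set contains $\mu$ and is weakly compact. Define the continuous functionals
$$b(\nu)=\mathbb E_\nu[\ell(X)X],\qquad \Psi(\nu)=\langle b(\nu),A\,b(\nu)\rangle .$$
Among the maximizers of $\Psi$ on $\mathcal C$, choose $\nu$ whose mean $\bar x$ has the largest norm.

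We have $b(\nu)=\Sigma_\nu u$ and $|\Sigma_\nu^{1/2}u|^2=\mathrm{Var}_\nu(\ell)=1$. Therefore
$$\tau_\nu(p)\ge\Psi(\nu)\ge\Psi(\mu)=\tau_\mu(p).$$
Also $\sigma_\nu(p)^2\le\mathbb E_\nu q=\sigma_\mu(p)^2$. This proves (a).

For (b), suppose that $A$ is positive semidefinite on a $4$-dimensional subspace $G\subseteq E(\nu)$. For $z\in E(\nu)$, put
$$\varphi_z(x)=\langle z,x-\bar x\rangle,\qquad \beta(z)=\mathbb E_\nu[\varphi_z(X)\,\ell(X)\,(X-\bar x)]\in E(\nu).$$
The requirements
$$\mathbb E_\nu[\varphi_z\ell]=\mathbb E_\nu[\varphi_z\ell^2]=\mathbb E_\nu[\varphi_zq]=0,\qquad \beta(z)\in G$$
are $3+(\dim E(\nu)-4)$ homogeneous linear equations in $z$. So they have a solution $z\neq0$.

For small $\eta>0$, the affine functions $1\pm\eta\varphi_z$ are positive on the support of $\nu$, and hence log-concave there. Thus $\nu_\pm=(1\pm\eta\varphi_z)\nu$ belong to $\mathcal C$. Since $\mathbb E_\nu[\varphi_z\ell]=0$, we have $b(\nu_\pm)=b(\nu)\pm\eta\beta(z)$. It follows that
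$$\tfrac12\big(\Psi(\nu_+)+\Psi(\nu_-)\big)=\Psi(\nu)+\eta^2\langle\beta(z),A\beta(z)\rangle\ge\Psi(\nu).$$
So both $\nu_+$ and $\nu_-$ maximize $\Psi$. Their means are $\bar x\pm\eta\Sigma_\nu z$, and $\Sigma_\nu z\ne0$. One of these means is longer than $\bar x$, a contradiction. ∎

Next we show that a bound on one end of the spectrum gives a bound on the other.

**Lemma 3.6.** *Every log-concave $\nu$ and every quadratic $p$ satisfy $\tau_\nu(p)\le C\big(\sigma_\nu(p)+\tau_\nu(-p)\big)$.*

*Proof.* We may assume that $\nu$ is isotropic and $\tau_\nu(p)>0$. Let $u$ be a unit top eigenvector of $A_p$. For every vector $b$,
$$\langle b,A_pb\rangle\ge\tau_\nu(p)\langle u,b\rangle^2-\tau_\nu(-p)|b|^2. \tag{1}$$
Let $\nu_1$ be $\nu$ conditioned on $\langle u,x\rangle\ge0$. By Lemma 2.2, $\nu_1\le e\nu$. Draw $X_0\sim\nu$, let $X_1\sim\nu_1$ be its image under the Brenier map, and put $b=X_1-X_0$.

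Lemma 3.3 gives $\mathbb E|b|^2\le C$. Lemma 2.3 gives
$$\mathbb E\langle u,b\rangle=\mathbb E\langle u,X_1\rangle\ge\tfrac12\mathbb E|\langle u,X_0\rangle|\ge c.$$
By Fact 2.4, the midpoint of $X_0$ and $X_1$ also has law at most $e\nu$. Hence
$$\tfrac12\,\mathbb E\langle b,A_pb\rangle=\mathbb E\Big[p(X_0)+p(X_1)-2p\Big(\frac{X_0+X_1}2\Big)\Big]\le 3e\,\sigma_\nu(p).$$
Taking expectations in (1) finishes the proof. ∎

*Proof of Theorem 3.4.* First suppose that $\dim E(\mu)\le6$, and use isotropic coordinates. By Lemma 2.2,
$$\sigma_\mu(p)^2\ge2^{-48}\inf_{t\in\mathbb R}\int_{|x|\le1/9}(p(x)-t)^2\,dx .$$
The infimum is a squared norm on the finite-dimensional space of quadratics modulo constants. So it is at least $c\|A_p\|^2$.

Now let $\mu$ be compactly supported, of any dimension. Apply Lemma 3.5 to $(\mu,p)$ to get $\nu$. Apply it again to $(\nu,-p)$ to get $\nu'$.

By (b) for $\nu$, the form $A_p$ is negative definite on a subspace $G$ of codimension at most $3$ in $E(\nu)$. By (b) for $\nu'$, we have $\dim(G\cap E(\nu'))\le3$. Since $E(\nu')\subseteq E(\nu)$, it follows that $\dim E(\nu')\le6$. The first case gives
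$$\tau_\nu(-p)\le\tau_{\nu'}(-p)\le C\sigma_{\nu'}(p)\le C\sigma_\mu(p).$$
Lemma 3.6 then gives $\tau_\mu(p)\le\tau_\nu(p)\le C\sigma_\mu(p)$. The same argument applies to $-p$.

For a general $\mu$, condition on balls of growing radius. The covariance matrices and the variances of $p$ converge, so the inequality passes to the limit. ∎

### 3.3 A Single Step of the Walk

The first tail bound applies to each conditional measure $\mu_y$, with $K=1$.

**Lemma 3.7.** *Let $\nu$ have a log-concave density on $\mathbb R^n$ and satisfy $\mathrm{LSI}(K)$. For every quadratic $p$ and $X\sim\nu$,*
$$\|p(X)-\mathbb E_\nu p\|_\psi\le C\big(\sigma_\nu(p)+K\|A_p\|\big).$$

*Proof.* Fix $r\ge1$ and put $t=6r(\sigma_\nu(p)+K\|A_p\|)$. Suppose the event $p-\mathbb E_\nu p>t$ has probability at least $e^{-r}$, and let $\nu_1$ be $\nu$ conditioned on it. Then $\nu_1\le e^r\nu$, so $W_2(\nu,\nu_1)^2\le2Kr$ by Lemma 2.5(b). Lemma 3.2, with $\mu=\nu_2=\nu$, gives
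$$t<\mathbb E_{\nu_1}p-\mathbb E_\nu p\le2er\,\sigma_\nu(p)+6Kr\|A_p\|\le t,$$
a contradiction. The lower tail follows by considering $-p$. ∎

The second tail bound concerns the conditional standard deviation. We apply Lemma 3.2 to two measures that may be far from $\mu$ but are close to each other. Its last term is then linear in $r$.

**Lemma 3.8.** *Let $\mu$ be well-rounded and log-concave, and let $p$ be a quadratic with $\sigma_\mu(p)\le1$. Put $s(y)=\sigma_{\mu_y}(p)$. If $X\sim\mu$ and $Y\sim\mathcal N(X,I)$, then $\|s(Y)\|_\psi\le C$.*

*Proof.* Write $M(y)=\mathbb E_{\mu_y}p$. Let $g_y$ be the indicator of $\{p\ge M(y)\}$ minus its mean under $\mu_y$. Then $\mu_y^\pm=(1\pm g_y)\mu_y$ are probability measures, and $\mu_y^\pm\le2\mu_y$. By Lemma 2.3,
$$\mathbb E_{\mu_y^+}p-\mathbb E_{\mu_y^-}p=2\,\mathbb E_{\mu_y}\big[g_y\cdot(p-M(y))\big]=\mathbb E_{\mu_y}|p-M(y)|\ge c\,s(y). \tag{2}$$
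By Lemma 2.5(b) and the triangle inequality, $W_2(\mu_y^+,\mu_y^-)\le2\sqrt{2\ln2}\le3$.

Fix $r\ge1$, and suppose that $\Pr[s(Y)>t]\ge e^{-r}$. Define the mixtures
$$\nu_\pm=\mathbb E\big[\mu_Y^\pm\ \big|\ s(Y)>t\big].$$
Since $\mathbb E\mu_Y=\mu$, we have $\nu_\pm\le2e^r\mu\le e^{r+1}\mu$. Moreover:

- $W_2(\nu_+,\nu_-)\le3$, by convexity of $W_2^2$;
- $W_2(\mu,\nu_+)\le Cr$, by Lemma 3.3;
- $\|A_p\|\le C$, by Theorem 3.4.

Combining (2) with Lemma 3.2 yields
$$ct\le\mathbb E_{\nu_+}p-\mathbb E_{\nu_-}p\le Cr .$$
Hence $\Pr[s(Y)>Cr]\le e^{-r}$ for all $r\ge1$, with a suitable constant $C$. ∎

### 3.4 Proof of Theorem 3.1

*Proof.* Replace any zero polynomial $p_l$ by the constant $1$, and rescale so that $\|p_l\|_{L^2(\mu)}=1$ for all $l\in[k]$. This does not change $F$. Write $M_l(y)=\mathbb E_{\mu_y}p_l$ and $s_l(y)=\sigma_{\mu_y}(p_l)$.

For one round, define $U=(U_1,\dots,U_k)$ and $R$ by
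$$U_l=\mathbb E_\mu p_l+\frac1m\sum_{i=1}^m\big(p_l(X)-p_l(X^i_m)\big),\qquad R=\sum_{l=1}^k\sum_{i,j=1}^m s_l(Y^i_j)^2 .$$
Every parameter below depends only on $k$ and $\epsilon$. There are finitely many choices of $f$, so we may take the worst case over them.

**Replacing $p_l(X)$ by $U_l$.** Put $\bar p_l=p_l-\mathbb E_\mu p_l$. Then $p_l(X)-U_l=\frac1m\sum_i\bar p_l(X^i_m)$. Given $X$, the summands are independent with mean $T^m\bar p_l(X)$. By Lemma 2.6 and Theorem 2.1,
$$\mathbb E(p_l(X)-U_l)^2\le\|T^m\bar p_l\|_{L^2(\mu)}^2+\frac1m\le e^{-cm}+\frac1m\le\frac Cm .$$
If $|p_l(X)|>\gamma$ and $|p_l(X)-U_l|\le\gamma/2$ for all $l$, then $\Phi_\gamma(U)=F(X)$. Lemma 2.3 and Markov's inequality give
$$\mathbb E|F(X)-\Phi_\gamma(U)|\le Ck\sqrt\gamma+\frac{Ck}{m\gamma^2}\le\frac\epsilon5, \tag{3}$$
once we choose $\gamma$ small and then $m$ large.

**Introducing the cutoff.** Since $\sqrt R\le\sum_{l,i,j}s_l(Y^i_j)$, Lemma 3.8 gives
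$$\|\sqrt R\|_\psi\le Ckm^2. \tag{4}$$
Choose $L\ge1$ so that (4) forces $\Pr[\sqrt R>L/2]\le\epsilon/5$. Let $\chi:\mathbb R\to[0,1]$ be even and continuous, equal to $1$ on $[-L/2,L/2]$ and to $0$ outside $[-L,L]$. Then
$$\mathbb E\big|\Phi_\gamma(U)-\chi(\sqrt R)\,\Phi_\gamma(U)\big|\le\frac\epsilon5. \tag{5}$$

**Approximating $\Phi_\gamma$.** By telescoping,
$$U_l=\mathbb E_\mu p_l+\frac1m\sum_{i,j}\Big[\big(p_l(X^i_{j-1})-M_l(Y^i_j)\big)-\big(p_l(X^i_j)-M_l(Y^i_j)\big)\Big].$$
Conditioned on $Y^i_j$ alone, each of $X^i_{j-1}$ and $X^i_j$ has law $\mu_{Y^i_j}$. For either point $X^*$, Lemma 3.7 and Theorem 3.4 give
$$\Big\|\big(p_l(X^*)-M_l(Y^i_j)\big)\,\mathbf 1\{s_l(Y^i_j)\le L\}\Big\|_\psi\le CL .$$
The event $R\le L^2$ implies $s_l(Y^i_j)\le L$ for all $l,i,j$. Therefore $\|U_l\mathbf 1\{R\le L^2\}\|_\psi\le CmL$. With $\alpha=c/(kmL)$, we obtain
$$\mathbb E\big[e^{\alpha\|U\|_1}\mathbf 1\{R\le L^2\}\big]\le2 .$$
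Take $P$ from Fact 2.8 with this $\alpha$ and with $\delta=\epsilon/10$. Then
$$\mathbb E\big[\chi(\sqrt R)\,|\Phi_\gamma(U)-P(U)|\big]\le\frac\epsilon5. \tag{6}$$

**Approximating the cutoff.** Every point of the round has law $\mu$, so Lemma 2.3 gives $\|U_l\|_{L^r}\le(Cr)^2$. By Hölder's inequality, $\|P(U)\|_{L^2}\le\Lambda$ for some $\Lambda=\Lambda(k,\epsilon)\ge1$. By (4), $\mathbb Ee^{2\alpha'\sqrt R}\le2$ for $\alpha'=c/(km^2)$.

Apply Theorem 2.7 to $\chi$ with exponent $\alpha'$ and error $\delta'=\epsilon/(10\Lambda)$, and keep the even part of the approximant. This gives a polynomial $Q(v)=\sum_tQ_tv^t$ with $|\chi(t)-Q(t^2)|\le\delta'e^{\alpha'|t|}$ for all real $t$. By Cauchy–Schwarz,
$$\mathbb E\big|\big(\chi(\sqrt R)-Q(R)\big)P(U)\big|\le\sqrt2\,\delta'\Lambda\le\frac\epsilon5. \tag{7}$$
Adding (3), (5), (6) and (7), we get
$$\mathbb E|F(X)-Q(R)P(U)|\le\frac{4\epsilon}5. \tag{8}$$

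**Replacing $R$ by samples.** Let $D=\max\{1,\deg P+\deg Q\}$. For $t\in[D]$, put
$$R_t=\frac12\sum_{l,i,j}\big(p_l(V^i_{j,t})-p_l(\widetilde V^i_{j,t})\big)^2 .$$
Given all the $X^i_j$ and $Y^i_j$, the variables $R_1,\dots,R_D$ are independent, each with mean $R$. Define
$$H_0=P(U)\sum_{t=0}^{\deg Q}Q_t\,R_1\cdots R_t .$$
This is a polynomial of degree at most $4D$ in the points of the round, and $\mathbb E[H_0\mid X]=\mathbb E[Q(R)P(U)\mid X]$. By Lemma 2.3 and Hölder's inequality again, $\|H_0\|_{L^2}\le\Lambda'$ for some $\Lambda'=\Lambda'(k,\epsilon)\ge1$.

Let $H$ be the average of $H_0$ over $B=\lceil(5\Lambda'/\epsilon)^2\rceil$ rounds. The rounds are independent given $X$. By Jensen's inequality and (8),
$$\mathbb E|F(X)-H|\le\mathbb E\big|F(X)-\mathbb E[H_0\mid X]\big|+\mathbb E\big|H-\mathbb E[H_0\mid X]\big|\le\frac{4\epsilon}5+\frac{\Lambda'}{\sqrt B}\le\epsilon .$$
This completes the proof. ∎

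## 4 The Learning Algorithm

We count arithmetic operations and oracle calls at unit cost, and assume $n\ge2$. An *evaluation oracle* returns the density at a given point, up to a fixed unknown factor. The algorithm uses two standard subroutines.

- **Regression** [KKMS08]. Let $(W,\mathsf y)$ have any distribution on $\mathbb R^d\times\{0,1\}$. Suppose that a Boolean function $G$ and a polynomial $H$ of degree $D'$ satisfy $\mathbb E|G(W)-H(W)|\le\epsilon$. Then $L^1$ polynomial regression runs in time $\mathrm{poly}(d^{D'}/\epsilon)$. With probability $0.99$, its hypothesis has error at most $\Pr[G(W)\ne\mathsf y]+2\epsilon$.
- **Sampling** [LV06, LV07]. Let $g$ be a log-concave function supported in $\{|x|\le\rho\}$, with $g\ge e^{-\Gamma}\sup g>0$ on $\{|x|\le1/20\}$. Given an evaluation oracle for $g$, one can sample from the density proportional to $g$, within total variation distance $\delta$, in time $\mathrm{poly}(n,\rho,\Gamma,1/\delta)$.

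**Theorem 4.1.** *For every $k$ and $\epsilon$, there is an algorithm that agnostically learns functions of $k$ QTFs with accuracy $\epsilon$ over any log-concave density on $\mathbb R^n$, given an evaluation oracle for that density. It runs in time $n^{O_{k,\epsilon}(1)}$. Its hypothesis is randomized, and is evaluated in the same time with the same oracle.*

*Proof.* First estimate the mean and covariance from $\mathrm{poly}(n)$ examples, and change coordinates so that the estimates become $0$ and $I$. By Lemma 2.3 and Chebyshev's inequality, with probability $0.99$ the new measure $\mu$ is well-rounded and its mean has norm at most $1/100$. The family of functions is invariant under this change, and the oracle carries over.

Suppose for now that we can sample each $\mu_y$ exactly. Replace each example $(X,\mathsf y)$ by $(W(X),\mathsf y)$, with the parameters of Theorem 3.1. Run regression with degree $4D$ to obtain $h$, and output $x\mapsto h(W(x))$.

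Let $F$ be a function of $k$ QTFs with error at most $\mathrm{opt}+\epsilon$. Since $X$ is part of $W(X)$, we may view $F$ as a function of $W(X)$. By Theorem 3.1, with probability $0.99$ the output has error at most $\mathrm{opt}+3\epsilon$. The regression uses $J=\mathrm{poly}((nN)^{4D}/\epsilon)$ examples and steps.

It remains to implement the sampling. Put $\delta=\epsilon/(200JN)$. Every center $Y^i_j$ satisfies $\mathbb E|Y^i_j|^2\le4n$, so its norm exceeds $2\sqrt{n/\delta}$ with probability at most $\delta$. In that case we return an arbitrary point.

For any other center $y$, let $g$ be the density of $\mu$ multiplied by $e^{-|x-y|^2/2}$. Lemma 2.2 gives $g\le e^{\Gamma/2}$ everywhere and $g\ge e^{-\Gamma/2}$ on $\{|x|\le1/20\}$, for some $\Gamma=\mathrm{poly}(n/\delta)$. In particular,
$$\mu_y\{x:|x-y|>t\}\le e^{-t^2/2+\mathrm{poly}(n/\delta)} .$$
So restricting $g$ to a ball of radius $\mathrm{poly}(n/\delta)$ changes $\mu_y$ by at most $\delta/2$ in total variation. The sampling subroutine then produces a point within total variation distance $\delta$ of $\mu_y$, in time $\mathrm{poly}(n/\delta)$.

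Couple the exact and approximate draws one at a time. The two training runs differ with probability at most $2\delta JN\le0.01$. On a fresh example, the two hypotheses differ with probability at most $2\delta N\le\epsilon$. So the error is at most $\mathrm{opt}+4\epsilon$ with probability at least $0.97$. Replacing $\epsilon$ by $\epsilon/4$ proves the theorem. ∎

Under a log-Sobolev inequality, the quadratics themselves have exponential tails, and no resampling is needed.

**Theorem 4.2.** *Let $\mu$ be a log-concave measure whose isotropic affine image satisfies $\mathrm{LSI}(K)$. Then every function of $k$ QTFs is $\epsilon$-close in $L^1(\mu)$ to a polynomial of degree $O_{k,\epsilon,K}(1)$. Hence this family can be agnostically learned over $\mu$ from examples alone, in time $n^{O_{k,\epsilon,K}(1)}$.*

*Proof.* The statement is affine invariant, so let $\mu$ be isotropic. Normalize the $p_l$ as in Section 3.4, and put $\mathbf p=(p_1,\dots,p_k)$. Theorem 3.4 and Lemma 3.7 give $\|p_l(X)\|_\psi\le C(1+K)$. So $\mathbb Ee^{\alpha\|\mathbf p(X)\|_1}\le2$ for $\alpha=c/(k(1+K))$.

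By Lemma 2.3, $\mathbb E|F(X)-\Phi_\gamma(\mathbf p(X))|\le Ck\sqrt\gamma\le\epsilon/2$ for small $\gamma$. Take $P$ from Fact 2.8 with this $\alpha$ and $\delta=\epsilon/4$. Then $\mathbb E|F(X)-P(\mathbf p(X))|\le\epsilon$, and regression gives the learning algorithm. ∎

By [OAI26], a centered log-concave measure whose unit linear forms are subgaussian with parameter $a$ satisfies $\mathrm{LSI}(Ca^2)$. Theorem 4.2 therefore covers every log-concave distribution that is $O(1)$-subgaussian in isotropic position.

## References

- [AGS08] L. Ambrosio, N. Gigli, G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures.* Birkhäuser, 2nd ed., 2008.
- [BK26] K. Balasubramanian, S. Kasiviswanathan. A dimension-free bound on the Poincaré constant of isotropic log-concave measures. arXiv:2610.07728.
- [BKL26] P. Bizeul, B. Klartag, J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.
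- [Bor74] C. Borell. Convex measures on locally convex spaces. *Ark. Mat.*, 1974.
- [BS15] M. Bun, T. Steinke. Weighted polynomial approximations: limits for learning and pseudorandomness. RANDOM 2015.
- [CCSW22] Y. Chen, S. Chewi, A. Salim, A. Wibisono. Improved analysis for a proximal algorithm for sampling. COLT 2022.
- [CW01] A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.*, 2001.
- [DHK+10] I. Diakonikolas, P. Harsha, A. Klivans, R. Meka, P. Raghavendra, R. Servedio, L.-Y. Tan. Bounding the average sensitivity and noise sensitivity of polynomial threshold functions. STOC 2010.
- [DKM26] I. Diakonikolas, D. Kane, M. Ma. Robust learning of multi-index models under logconcave distributions via weak partial learners. arXiv:2610.41961.
- [DKS18] I. Diakonikolas, D. Kane, A. Stewart. Learning geometric concepts with nasty noise. STOC 2018.
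- [FG06] M. Fradelizi, O. Guédon. A generalized localization theorem and geometric inequalities for convex bodies. *Adv. Math.*, 2006.
- [GM22] I. Glazer, D. Mikulincer. Anti-concentration of polynomials: dimension-free covariance bounds and decay of Fourier coefficients. *J. Funct. Anal.*, 2022.
- [GM26] I. Glazer, D. Mikulincer. Anti-concentration of polynomials: $L^p$ balls and symmetric measures. arXiv:2603.22664.
- [Kan11a] D. Kane. The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. *Comput. Complexity*, 2011.
- [Kan11b] D. Kane. A small PRG for polynomial threshold functions of Gaussians. FOCS 2011.
- [KKM13] D. Kane, A. Klivans, R. Meka. Learning halfspaces under log-concave densities: polynomial approximations and moment matching. COLT 2013.
- [KKMS08] A. Kalai, A. Klivans, Y. Mansour, R. Servedio. Agnostically learning halfspaces. *SIAM J. Comput.*, 2008.
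- [KM22] Z. Kelley, R. Meka. Random restrictions and PRGs for PTFs in Gaussian space. CCC 2022.
- [KOS08] A. Klivans, R. O'Donnell, R. Servedio. Learning geometric concepts via Gaussian surface area. FOCS 2008.
- [KSV26] A. Klivans, K. Stavropoulos, A. Vasilyan. Sandwiching polynomials for geometric concepts with low intrinsic dimension. arXiv:2602.24178.
- [LST21] Y. T. Lee, R. Shen, K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. COLT 2021.
- [Lub07] D. Lubinsky. A survey of weighted polynomial approximation with exponential weights. *Surv. Approx. Theory*, 2007.
- [LV06] L. Lovász, S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. FOCS 2006.
- [LV07] L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms*, 2007.
- [McC97] R. McCann. A convexity principle for interacting gases. *Adv. Math.*, 1997.
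- [OAI26] OpenAI. A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures. Preprint, github.com/openai/math, 2026.
- [OV00] F. Otto, C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.*, 2000.
- [Pey18] R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.*, 2018.
- [Vil03] C. Villani. *Topics in Optimal Transportation.* AMS, 2003.

## Appendix A: Facts about Transport and Approximation

**Fact 2.4** (restated). *Let $\mu$ have a log-concave density. If $T_0,T_1$ are Brenier maps from $\rho$ to $\nu_0\le M_0\mu$ and $\nu_1\le M_1\mu$, then the image of $\rho$ under $(1-\lambda)T_0+\lambda T_1$ is at most $M_0^{1-\lambda}M_1^\lambda\mu$.*

*Proof.* We use the same letter for a measure and its density. Write $T_j=\nabla\phi_j$ with $\phi_j$ convex, and put $\phi=(1-\lambda)\phi_0+\lambda\phi_1$. The measure $\rho$ is concentrated on the interior $\Omega$ of the set where both $\phi_j$ are finite. Below, $D^2$ is the Alexandrov Hessian.

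The Monge–Ampère equation [McC97, Section 4] gives, for $\rho$-almost every $x$,
$$\rho(x)=\nu_j(T_j(x))\det D^2\phi_j(x)\le M_j\,\mu(T_j(x))\det D^2\phi_j(x).$$
The density $\mu$ is log-concave, and so is the determinant on positive semidefinite matrices. With $M=M_0^{1-\lambda}M_1^\lambda$, it follows that
$$\rho(x)\le M\,\mu(\nabla\phi(x))\det D^2\phi(x).$$
The function $\det D^2\phi$ is the density of the absolutely continuous part of the measure $S\mapsto\mathrm{vol}(\partial\phi(S))$ [McC97, Section 4]. Hence every Borel $h\ge0$ satisfies
$$\int_\Omega h(\nabla\phi(x))\det D^2\phi(x)\,dx\le\int h(y)\,dy .$$
For a Borel set $S$, take $h=\mu\cdot\mathbf 1_S$. This gives $\rho\{x:\nabla\phi(x)\in S\}\le M\mu(S)$. ∎

**Fact 2.8** (restated). *For all $\alpha,\delta>0$, there is a polynomial $P$ with $|\Phi_\gamma(u)-P(u)|\le\delta e^{\alpha\|u\|_1}$ for all $u\in\mathbb R^k$.*

*Proof.* We may assume $\delta\le1$. Put $\delta_0=\delta/(k4^k)$. By Theorem 2.7, some polynomial $\tilde h$ satisfies $|h_\gamma(t)-\tilde h(t)|\le\delta_0e^{\alpha|t|}$.

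The function $\Phi_\gamma$ is a sum of at most $2^k$ products. In each product, the $l$-th factor is $h_\gamma(u_l)$ or $1-h_\gamma(u_l)$. Obtain $P$ by replacing $h_\gamma$ with $\tilde h$. Before and after this replacement, the $l$-th factor is at most $2e^{\alpha|u_l|}$ in absolute value. Changing the factors one at a time therefore moves each product by at most $k2^{k-1}\delta_0e^{\alpha\|u\|_1}$. Summing over the products gives the bound. ∎
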